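\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\z}{\zeta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Schatten class products]{Schatten class criteria for products of composition operators and their adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\vp$ and $\psi$ be arbitrary analytic self-maps of the unit disc. For every $0<p<\infty$ we determine when $C_\vp C_\psi^*$ belongs to the Schatten class $\SSS_p$ of the Hardy space or of a standard weighted Bergman space. The criterion involves only the pointwise product of the two Nevanlinna counting functions. We also obtain an exact formula for the essential norm. The main tool is a boundary estimate for pairs of subharmonic functions.
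\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\D$ be the unit disc and $dA$ the normalized area measure on it. Throughout the paper $\alpha\ge-1$ and $\g=\alpha+2$. We write $A^2_\alpha$ for the Hilbert space of analytic functions in $\D$ with reproducing kernel $(1-z\overline w)^{-\g}$. Thus $A^2_{-1}$ is the Hardy space $H^2$, and for $\alpha>-1$ we get the standard weighted Bergman spaces with their usual norms.

If $\vp$ is an analytic self-map of $\D$, then the composition operator $C_\vp f=f\circ\vp$ is bounded on $A^2_\alpha$. Its size is measured by the Nevanlinna counting function and its normalization,
$$
N_{\vp,\g}(w)=\sum_{\vp(z)=w}\Big(\log\frac1{|z|}\Big)^{\g},\qquad
\tau_\vp(w)=\frac{N_{\vp,\g}(w)}{\big(\log\frac1{|w|}\big)^{\g}},\qquad w\in\D\setminus\{0,\vp(0)\},
$$
where preimages are counted with multiplicity. Shapiro~\cite{Sh} proved that $C_\vp$ is compact exactly when $\tau_\vp$ tends to zero at the boundary, and that its essential norm on $H^2$ satisfies $\|C_\vp\|_e^2=\limsup_{|w|\to1^-}\tau_\vp(w)$. Luecking and Zhu~\cite{LZ} showed that $C_\vp$ belongs to the Schatten class $\SSS_p$ exactly when $\tau_\vp^{p/2}$ is integrable with respect to the hyperbolic area. Their proof reduces the problem to Luecking's theorem on positive Toeplitz operators~\cite{Lu}.

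Products of a composition operator and the adjoint of another one were studied by Clifford and Zheng. They described the compact products on $H^2$ under various hypotheses on the symbols~\cite{CZ1}, and the compact operators $C_\vp C_\psi^*$ on the Bergman space in general~\cite{CZ2}. Leng and Zhao~\cite{LeZh} ask when $C_\vp C_\psi^*$ and $C_\psi^*C_\vp$ belong to $\SSS_p$. They give complete answers for special symbols, such as linear fractional maps, and separate necessary conditions and sufficient conditions for general ones. Linear fractional symbols on weighted Dirichlet spaces are considered in~\cite{HYZZ}.

Our main result settles this question for $C_\vp C_\psi^*$, for all symbols and all exponents. The product in the opposite order is not treated here.

Some notation is needed for the statement. A dyadic interval is an interval $I=[2\pi j2^{-n},2\pi(j+1)2^{-n})$ with $j\in\mathbb Z$ and $n\ge0$. We denote its length by $|I|$ and its midpoint by $x_I$, and we associate with it the window
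$$
W_I=\{e^{i\z}:\ |\z-x_I|<|I|,\ \im\z>0\}\subset\D.
$$
Given $\vp$ and $\psi$, fix a dyadic length $h_0$ such that $e^{-2h_0}>\max\{|\vp(0)|,|\psi(0)|,\frac12\}$. Let $\J$ be the family of dyadic intervals $I\subset[0,2\pi)$ with $|I|\le h_0$.

\begin{theorem}\label{th:main}
Let $0<p<\infty$ and $\alpha\ge-1$, and let $\vp$ and $\psi$ be analytic self-maps of $\D$. Then the following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $C_\vp C_\psi^*\in\SSS_p(A^2_\alpha)$;
\item[\rm(b)] $\displaystyle\int_\D\big(\tau_\vp(w)\tau_\psi(w)\big)^{\frac p2}\,\frac{dA(w)}{(1-|w|^2)^2}<\infty$;
\item[\rm(c)] $\displaystyle\sum_{I\in\J}\Big(\sup_{W_I}\tau_\vp\cdot\sup_{W_I}\tau_\psi\Big)^{\frac p2}<\infty$.
\end{enumerate}
\end{theorem}

The choice $\psi(z)=z$ gives the theorem of Luecking and Zhu. The function $\tau_\vp$ is bounded near the boundary and vanishes outside $\vp(\D)$, so we also get the following consequence. It imposes no restriction on the way in which the two ranges touch the unit circle.

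\begin{corollary}
If $\vp(\D)\cap\psi(\D)$ has finite hyperbolic area, then $C_\vp C_\psi^*\in\SSS_p(A^2_\alpha)$ for all $0<p<\infty$ and $\alpha\ge-1$.
\end{corollary}

Let us explain where the difficulty lies. The Littlewood--Paley identity turns $C_\vp C_\psi^*$ into an integral operator with kernel $\tau_\vp(z)^{1/2}K(z,w)\tau_\psi(w)^{1/2}$, where $K$ is of Bergman type. This operator couples the values of the two counting functions at different points, whereas (b) does not. For general bounded functions in place of $\tau_\vp$ and $\tau_\psi$, condition (b) is far from sufficient. For example, split each Whitney square into two halves and take the characteristic functions of the two resulting sets. Their product vanishes, but the operator is not compact.

For counting functions this cannot happen, because $N_{\vp,\g}^{1/\g}$ and $N_{\psi,\g}^{1/\g}$ are increasing limits of subharmonic functions. If two such functions hardly overlap in a window, then the product of the suprema in (c) decays geometrically along the smaller windows inside it. This decay alone suffices only for large $p$, since the number of these windows grows geometrically too. We reach all $p>0$ by a topological argument, which shows that the two functions can be simultaneously non-negligible in very few windows.

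Our second result extends Shapiro's formula to products.

\begin{theorem}\label{th:ess}
Let $\alpha\ge-1$, and let $\vp$ and $\psi$ be analytic self-maps of $\D$. Then, on $A^2_\alpha$,
$$
\|C_\vp C_\psi^*\|_e^2=\limsup_{|w|\to1^-}\tau_\vp(w)\tau_\psi(w).
$$
\end{theorem}

Section~\ref{sec:pairs} contains the estimate for subharmonic functions, and Section~\ref{sec:reduction} the reduction to an integral operator. Theorems~\ref{th:main} and~\ref{th:ess} are proved in Sections~\ref{sec:schatten} and~\ref{sec:ess}. Both are trivial if one of the symbols is constant, so we exclude this case. We write $X\lesssim Y$ if $X\le CY$ with a constant independent of the relevant variables, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

\section{Boundary behavior of pairs of subharmonic functions}\label{sec:pairs}

In this section $\z=x+iy$, $B(\z,r)$ is the open disc of center $\z$ and radius $r$, and $|E|$ is the area of a plane set $E$. We call a function \emph{admissible} in an open set if it is nonnegative, continuous and subharmonic there, and vanishes at the points with $y\le0$. For $x\in\R$ we write
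$$
u^\sharp(x,r)=\sup\Big\{\frac{u(\z)}{\im\z}:\ \z\in B(x,r),\ \im\z>0\Big\}.
$$
This quantity does not decrease when the disc is enlarged. For a dyadic interval $I$ we set
$$
B_I=B(x_I,|I|),\qquad u^\sharp(I)=u^\sharp(x_I,|I|),\qquad R_I=\{x+iy:\ x\in I,\ |I|/2\le y<|I|\}.
$$
If $J\subset I$, then $B_J\subset B_I$ and hence $u^\sharp(J)\le u^\sharp(I)$. The goal of the section is the following result.

\begin{theorem}\label{th:pairs}
Let $0<s,t<\infty$, and let $I_0$ be a dyadic interval. Let $u$ and $v$ be pointwise limits of increasing sequences of admissible functions in $B_{I_0}$, with $u^\sharp(I_0)$ and $v^\sharp(I_0)$ finite. Write $q_I=u^\sharp(I)v^\sharp(I)$. Then
\begin{equation}\label{eq:pairs}
\sum_{I\subset I_0}q_I^s\le C\,q_{I_0}^s+C\sum_{|J|\le|I_0|}\bigg(\frac1{|J|^2}\int_{R_J\cap B_{I_0}}\Big(\frac{uv}{y^2}\Big)^t\,dx\,dy\bigg)^{\frac st},
\end{equation}
where both sums run over dyadic intervals and $C=C(s,t)$.
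\end{theorem}

The proof requires three lemmas. The first one follows from the Poisson formula in a half-disc.

\begin{lemma}\label{le:poisson}
There are absolute constants $c,C>0$ with the following property. Let $x\in\R$ and $0<2h\le r<\rho$, and let $u$ be admissible in $B(x,\rho)$, or an increasing limit of such functions. Then
\begin{equation}\label{eq:P1}
u^\sharp(x,h)\le\frac Cr\sup_{|\z-x|=r}u(\z).
\end{equation}
If $u^\sharp(x,\rho)\le M<\infty$, then
\begin{equation}\label{eq:P2}
M-u^\sharp(x,h)\ge c\int_0^\pi\Big(M-\frac{u(x+re^{i\theta})}{r\sin\theta}\Big)\sin^2\theta\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
Both inequalities pass to increasing limits, so we may assume that $u$ is admissible. By scaling we may also assume that $x=0$ and $r=1$. On the semicircle, the harmonic measure of the upper half of the unit disc at $\z$ has the density
$$
\frac{1-|\z|^2}{2\pi}\,\frac{4y\sin\theta}{|e^{i\theta}-\z|^2|e^{-i\theta}-\z|^2},
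$$
which is comparable to $y\sin\theta$ when $|\z|\le\frac12$. The functions $u\ge0$ and $u-My\le0$ are subharmonic in the half-disc and vanish on its diameter. Bound each of them by its Poisson integral and divide by $y$ to obtain \eqref{eq:P1} and \eqref{eq:P2}.
\end{proof}

The second lemma is the key step. It concerns functions that do not overlap at all. The decay estimate in its proof is an elementary boundary analogue of that of Alt, Caffarelli and Friedman~\cite{ACF}. The bound for the number of components is a weak form of the Denjoy--Carleman--Ahlfors theorem, see~\cite{Hay}.

\begin{lemma}\label{le:disjoint}
There is an absolute constant $\kappa>0$ with the following property. Let $u$ and $v$ be admissible in $\Omega=B(0,\frac9{10})$, with $u,v\le\max\{y,0\}$ and $uv\equiv0$. Let $k\ge4$ and $h=2^{-k}$. Divide $[-\frac12,\frac12)$ into $2^k$ intervals of length $h$, and let $x_1,\dots,x_{2^k}$ be their midpoints. Then, for every $s>0$,
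$$
\sum_j\big(u^\sharp(x_j,2h)\,v^\sharp(x_j,2h)\big)^s\le2^{-k}+C(s)\,k^4\,2^{-\kappa sk}.
$$
\end{lemma}

\begin{proof}
Write $\rho=2h\le\frac18$.

\smallskip
\emph{Step 1: decay at a single point.} Let $|x|\le\frac12$ and $r\le\frac14$. Since $uv\equiv0$, one of the two functions, say $u$, vanishes at $x+\frac r2e^{i\theta}$ for all $\theta$ in a set $\Theta\subset(0,\pi)$ with $\int_\Theta\sin^2\theta\,d\theta\ge\pi/4$. Apply \eqref{eq:P2} with the radii $r/4$, $r/2$, $r$ and with $M=u^\sharp(x,r)$. This gives $u^\sharp(x,r/4)\le(1-c_1)u^\sharp(x,r)$ for an absolute constant $c_1\in(0,1)$. Hence the product $u^\sharp v^\sharp$, which is at most~$1$, gains the factor $1-c_1$ each time the radius is divided by~$4$. Therefore
\begin{equation}\label{eq:decay}
u^\sharp(x_j,\rho)\,v^\sharp(x_j,\rho)\le C2^{-\kappa k}
\end{equation}
for all $j$, with absolute constants.

\smallskip
\emph{Step 2: separation of components.} Fix $U,V\in(0,1]$, and let $X$ be the set of the points $x_j$ for which
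$$
U/2<u^\sharp(x_j,\rho)\le U,\qquad V/2<v^\sharp(x_j,\rho)\le V.
$$
In this step and the next we prove
\begin{equation}\label{eq:count}
\#X\le C\log^2(2/U).
\end{equation}
Let $n=\lfloor\#X/20\rfloor$; we may assume that $n\ge1$. By keeping every tenth point of $X$, we find points $t_1<\dots<t_{2n}$ in $X$ with $t_{l+1}-t_l\ge5\rho$. Set
$$
B_l=B(t_l,\rho),\qquad p_l(\z)=\frac{\rho^2y}{|\z-t_l|^2}.
$$
The functions $p_l$ are positive and harmonic in the upper half-plane. In the upper half of $B_l$ they satisfy
\begin{equation}\label{eq:pl}
p_l\ge y,\qquad \sum_{l'\ne l}p_{l'}\le2y\sum_{j\ge1}\frac1{(5j-1)^2}<\frac y4 .
\end{equation}
In the upper half of $\Omega$ consider the subharmonic functions
$$
u_1=u-U\sum_{l\text{ even}}p_l,\qquad v_1=v-V\sum_{l\text{ odd}}p_l,
$$
and the open sets $G=\{u_1>0\}$ and $G'=\{v_1>0\}$. These sets are disjoint because $uv\equiv0$. By \eqref{eq:pl} and the definition of $X$, we have:
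\begin{itemize}
\item if $l$ is odd, then $B_l\cap G'=\emptyset$, and there is $\z_l\in B_l\cap G$ with $u_1(\z_l)>\frac U4\im\z_l$;
\item if $l$ is even, then $B_l\cap G=\emptyset$, and there is $\z_l\in B_l\cap G'$.
\end{itemize}
The function that equals $u_1$ on one component of $G$ and $0$ elsewhere is admissible in $\Omega$; its continuity on the real axis follows from $u_1\le y$. The same holds for $v_1$ and $G'$. By the maximum principle, each component of $G'$ thus contains points of modulus arbitrarily close to $\frac9{10}$.

We claim that the $n$ points $\z_l$ with $l$ odd lie in different components of $G$. Suppose that $\z_l$ and $\z_{l'}$, where $l<l'$ are odd, can be joined by a path in $G$. Add to this path the vertical segments from its endpoints to the real axis, which lie in $B_l$ and $B_{l'}$. We get a path $\Gamma\subset G\cup B_l\cup B_{l'}$ from $\re\z_l$ to $\re\z_{l'}$, and $r_1=\max_\Gamma|\z|<\frac9{10}$. Next, go vertically from $\re\z_{l+1}$ to $\z_{l+1}$, and continue inside $G'$ to a point of modulus larger than $r_1$. This gives a path $\Gamma'\subset G'\cup B_{l+1}$. By the two properties listed above, $\Gamma$ and $\Gamma'$ are disjoint. However, both paths lie in the closed upper half-plane, and $\Gamma'$ starts on the real axis between the endpoints of $\Gamma$ and leaves a disc that contains~$\Gamma$. By the Jordan curve theorem they must meet. This proves the claim.

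\smallskip
\emph{Step 3: the number of components.} One of these $n$ components, say that of $\z_l$, has area at most $\pi/n$. Let $w$ be equal to $u_1$ on it and to $0$ elsewhere in $\Omega$, so that $0\le w\le1$. Let $r=\sqrt{2/n}$. The submean value property gives $w(\z)\le\frac12\sup_{B(\z,r)}w$ whenever $B(\z,r)\subset\Omega$. By iteration, $w\le2\cdot2^{-1/(10r)}$ in $B(0,\frac45)$. Now \eqref{eq:P1}, applied with the circle of center $t_l$ and radius $\frac14$, yields
$$
\frac U4\le w^\sharp(t_l,\rho)\le Ce^{-c\sqrt n},
$$
and \eqref{eq:count} follows.

\smallskip
\emph{Step 4: summation.} The points $x_j$ at which $u^\sharp(x_j,\rho)$ or $v^\sharp(x_j,\rho)$ is at most $h^{2/s}$ contribute at most $2^kh^2=2^{-k}$ to the sum. Each of the other points belongs to one of the sets $X$ for which $U$ and $V$ are integer powers of $2$ in $[h^{2/s},1]$. There are at most $C(s)k^2$ such sets, and by \eqref{eq:count} each has at most $C(s)k^2$ elements. The assertion now follows from \eqref{eq:decay}.
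\end{proof}

The third lemma shows that an overlap at one point forces an overlap on a set of definite area.

\begin{lemma}\label{le:overlap}
For each $\e\in(0,1)$ there is $\delta=\delta(\e)>0$ with the following property. Let $u$ and $v$ be continuous and subharmonic in $B(\z_0,\frac1{10})$, with values in $[0,1]$. If $u(\z_0)\ge\e$ and $v(\z_0)\ge\e$, then the set where both $u>\e/2$ and $v>\e/2$ has area at least $\delta$.
\end{lemma}

\begin{proof}
Let $w=\max\{u-\e/2,0\}$, $r_l=3^{-l}/10$ and $B_l=B(\z_0,r_l)$. Suppose that $w=0$ on at least a quarter of $B_l$, where $l\ge1$. For $\z\in B_l$ we have $B_l\subset B(\z,2r_l)\subset B_{l-1}$, and the submean value property on the middle disc gives $\sup_{B_l}w\le\frac{15}{16}\sup_{B_{l-1}}w$. Since $w(\z_0)\ge\e/2$, this can occur for at most $N=\log(2/\e)/\log(16/15)$ values of $l$. The same is true for $v$. Hence there is $l\le2N+1$ for which it occurs for neither function, and then both functions exceed $\e/2$ on at least half of $B_l$.
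\end{proof}

\medskip
\noindent\emph{Proof of} Theorem~\ref{th:pairs}. By monotone convergence we may assume that $u$ and $v$ are admissible. We first show that there are $k\in\mathbb N$ and $\e,\delta>0$, depending only on $s$, such that each dyadic $I\subset I_0$ has at least one of the following properties:
\begin{enumerate}
\item[(i)] $\displaystyle\sum_{J\subset I,\ |J|=2^{-k}|I|}q_J^s\le\tfrac12\,q_I^s$;
\item[(ii)] there is a set $E_I\subset B_I\cap\{y>\e|I|/2\}$ with $|E_I|\ge\delta|I|^2$ on which $uv/y^2\ge\e^2q_I/4$.
\end{enumerate}
If $q_I=0$, then (i) holds. Otherwise set
$$
u_0(\z)=\frac{u(x_I+|I|\z)}{|I|\,u^\sharp(I)},\qquad v_0(\z)=\frac{v(x_I+|I|\z)}{|I|\,v^\sharp(I)}.
$$
These functions are admissible in $B(0,1)$ and are bounded by $\max\{y,0\}$. Let $h=2^{-k}$ and $0<\e\le h$, and let $\delta=\delta(\e)$ be given by Lemma~\ref{le:overlap}.

If $\min\{u_0,v_0\}\ge\e$ at some point of $\Omega=B(0,\frac9{10})$, then both functions exceed $\e/2$ on a set of area at least $\delta$. On this set $\e/2<y<1$, and so (ii) holds.

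If there is no such point, then $\widetilde u=\max\{u_0-\e,0\}$ and $\widetilde v=\max\{v_0-\e,0\}$ satisfy the hypotheses of Lemma~\ref{le:disjoint}. With the points $x_j$ of that lemma, \eqref{eq:P1} gives
$$
u_0^\sharp(x_j,h)\le C\big(\widetilde u^\sharp(x_j,2h)+\e/h\big),
$$
and similarly for $v_0$. Since $\widetilde u^\sharp$, $\widetilde v^\sharp$ and $\e/h$ are at most $1$, Lemma~\ref{le:disjoint} yields
$$
\sum_j\big(u_0^\sharp(x_j,h)\,v_0^\sharp(x_j,h)\big)^s\le C(s)\Big(2^{-k}+k^42^{-\kappa sk}+2^k(2^k\e)^s\Big).
$$
Choose first $k$ and then $\e$ so that the right-hand side is at most $\frac12$. Then (i) holds.

Let $\Sigma_n$ be the sum of $q_I^s$ over the intervals $I\subset I_0$ of length $2^{-n}|I_0|$, and let $\Sigma_n'$ be the part of this sum that comes from the intervals satisfying (ii). Since $q_J\le q_I$ for $J\subset I$, we have
$$
\Sigma_n\le2^nq_{I_0}^s,\qquad\Sigma_{n+k}\le\tfrac12\Sigma_n+2^k\Sigma_n'.
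$$
Sum the second inequality over $0\le n\le N$, absorb the finite sum $\frac12\sum_{n\le N}\Sigma_n$, and let $N\to\infty$. We obtain
$$
\sum_{I\subset I_0}q_I^s\le2^{k+1}\Big(q_{I_0}^s+\sum_{n\ge0}\Sigma_n'\Big).
$$
Finally, suppose that $I$ satisfies (ii). The set $E_I$ is covered by a bounded number of rectangles $R_J$ that meet $B_I$ and have $\e|I|/2<|J|\le|I|$. For one of them $|E_I\cap R_J|\gtrsim|J|^2$, and then $q_I^s$ is at most a constant times the term of index $J$ in \eqref{eq:pairs}. Each $J$ arises from a bounded number of intervals $I$, so \eqref{eq:pairs} follows.\hfill$\Box$

\section{Counting functions and reduction to an integral operator}\label{sec:reduction}

From now on we use the coordinate $z=e^{i\z}$, so that $y=\log\frac1{|z|}$. For $0<y<2h_0$ we set
$$
u(\z)=N_{\vp,\g}(e^{i\z})^{1/\g},\qquad v(\z)=N_{\psi,\g}(e^{i\z})^{1/\g},
$$
and we put $u=v=0$ for $y\le0$. Then
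\begin{equation}\label{eq:dictionary}
\tau_\vp(e^{i\z})=\Big(\frac{u(\z)}y\Big)^\g,\qquad\sup_{W_I}\tau_\vp=u^\sharp(I)^\g,\quad I\in\J,
\end{equation}
and likewise for $\psi$ and $v$. The submean value property of $N_{\vp,\g}$ is proved in~\cite{Sh}. We need it for the $\g$-th root.

\begin{lemma}\label{le:counting}
In the half-plane $y<2h_0$, the functions $u$ and $v$ are increasing limits of admissible functions. Moreover, $u,v\lesssim y$ for $0<y<2h_0$.
\end{lemma}

\begin{proof}
For $0<r<1$ and $w\in\C\setminus\{\vp(0)\}$, define
$$
F_r(w)=\bigg(\sum_{\vp(z)=w}\Big(\log^+\frac r{|z|}\Big)^\g\bigg)^{1/\g}.
$$
This function vanishes outside $\D$, increases to $N_{\vp,\g}^{1/\g}$ as $r\to1^-$, and is continuous by Rouch\'e's theorem. The map $\vp$ has finitely many critical points in $|z|\le r$. Away from their images, $F_r$ is locally the $\ell^\g$-norm of finitely many functions $\log^+(r/|z_j(w)|)$, where the $z_j$ are non-vanishing analytic branches of $\vp^{-1}$. These functions are nonnegative and subharmonic. Since $\g\ge1$, the $\ell^\g$-norm is convex and increasing in each nonnegative variable, and hence $F_r$ is subharmonic there. The exceptional points are removable by continuity. Thus $F_r(e^{i\z})$ is admissible for $y<2h_0$.

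Finally, by $\g\ge1$ and Littlewood's inequality~\cite{Sh},
\begin{equation}\label{eq:littlewood}
N_{\vp,\g}(w)^{1/\g}\le N_{\vp,1}(w)\le\log\Big|\frac{1-\overline{\vp(0)}w}{\vp(0)-w}\Big|,
\end{equation}
which gives $u\lesssim y$. The same argument applies to $v$.
\end{proof}

We now pass to derivatives, as in~\cite{Sh,LZ}. Some care is needed, because the adjoint $C_\psi^*$ changes when the space is renormed. Let
$$
dm(z)=\frac{2^\g}\g\Big(\log\frac1{|z|}\Big)^\g dA(z),
$$
let $A^2(m)$ be the subspace of analytic functions in $L^2(m)$, and define $D:A^2_\alpha\to L^2(m)$ by $Df=f'$. For $n\ge1$,
$$
\|Dz^n\|^2_{L^2(m)}=\Gamma(\g)\,n^{1-\g},\qquad\|z^n\|^2_{A^2_\alpha}=\frac{n!\,\Gamma(\g)}{\Gamma(n+\g)},
$$
and the quotient of these two numbers tends to $1$. Consequently, $D$ maps $A^2_\alpha$ onto $A^2(m)$, we have $\|f\|^2_{A^2_\alpha}\asymp|f(0)|^2+\|Df\|^2_{L^2(m)}$, and $D^*D-I$ is compact. Moreover,
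$$
Q=DD^*
$$
is a compact perturbation of the orthogonal projection of $L^2(m)$ onto $A^2(m)$. By the reproducing formula, $Q$ is the integral operator on $L^2(m)$ with the kernel
$$
K(z,w)=\partial_z\partial_{\overline w}(1-z\overline w)^{-\g}=\frac{\g(1+\g z\overline w)}{(1-z\overline w)^{\g+2}}.
$$

Let $\beta$ denote the hyperbolic distance in $\D$. We will use the standard fact that
\begin{equation}\label{eq:schur}
(1+\beta(z,w))\,|K(z,w)|\quad\text{is the kernel of a bounded operator on }L^2(m).
\end{equation}
Indeed, $1+\beta(z,w)\lesssim|1-z\overline w|^{1/4}(1-|z|)^{-1/8}(1-|w|)^{-1/8}$. Hence Schur's test applies with the function $(1-|z|)^{-1/2}$, by the Forelli--Rudin estimates; see~\cite[Chapter~3]{Zhu}.

Let $h_1=h_0/8$, let $\chi$ be the characteristic function of the ring $\mathcal A=\{e^{-h_1}<|z|<1\}$, and set
$$
a=\chi\,\tau_\vp^{1/2},\qquad b=\chi\,\tau_\psi^{1/2}.
$$
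These functions are bounded by Lemma~\ref{le:counting}. We write $M_a$ for the operator of multiplication by $a$ on $L^2(m)$.

\begin{lemma}\label{le:reduction}
Let $0<p<\infty$. Then $C_\vp C_\psi^*\in\SSS_p$ if and only if $M_aQM_b\in\SSS_p$. Moreover, $\|C_\vp C_\psi^*\|_e=\|M_aQM_b\|_e$.
\end{lemma}

\begin{proof}
The change of variable $w=\vp(z)$ gives
\begin{equation}\label{eq:change}
\|DC_\vp f\|^2_{L^2(m)}=\int_\D|f'|^2\tau_\vp\,dm .
\end{equation}
Define $Y_\vp:A^2_\alpha\to\C\oplus L^2(m)$ by $Y_\vp f=(f(\vp(0)),\tau_\vp^{1/2}f')$. Then $\|Y_\vp f\|\asymp\|C_\vp f\|$, so each of the operators $Y_\vp$ and $C_\vp$ is obtained from the other by multiplying it on the left by a bounded operator. Hence $C_\vp C_\psi^*\in\SSS_p$ if and only if $Y_\vp Y_\psi^*\in\SSS_p$.

The operator $f\mapsto(1-\chi)\tau_\vp^{1/2}f'$ sends the normalized monomials to functions whose norms decay exponentially, and so it belongs to every Schatten class. Therefore $Y_\vp$ differs from $f\mapsto(0,M_aDf)$ by an operator in $\bigcap_{p>0}\SSS_p$, and similarly for $\psi$. The first assertion follows.

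By \eqref{eq:change} and the compactness of $D^*D-I$, the operator $C_\vp^*C_\vp-(M_aD)^*(M_aD)$ is compact, and similarly for $\psi$. In the Calkin algebra the norm of $XY^*$ equals that of $(X^*X)^{1/2}(Y^*Y)^{1/2}$, so it depends only on $X^*X$ and $Y^*Y$. This gives the second assertion.
\end{proof}

\section{Schatten class products}\label{sec:schatten}

We will use three standard properties of the Schatten classes.
\begin{itemize}
\item If $p\le1$, then $\|S+T\|_p^p\le\|S\|_p^p+\|T\|_p^p$; see~\cite{Mc}.
\item A linear map that is bounded from $\ell^1$ to $\SSS_1$ and from $\ell^\infty$ to the bounded operators is bounded from $\ell^p$ to $\SSS_p$ for $1<p<\infty$; see~\cite[Chapter~2]{Zhu}.
\item For every $p>0$, the eigenvalues of $T\in\SSS_p$, counted with algebraic multiplicity, satisfy Weyl's inequality $\sum_n|\lambda_n(T)|^p\le\|T\|_p^p$; see~\cite[Chapter~II]{GK}.
\end{itemize}
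We also need Luecking's theorem~\cite{Lu}. A version for all radial doubling weights, which include the density of $m$, is given in~\cite[Theorem~1]{PR}. We state it for the polar rectangles $\widetilde R_I=\{e^{i\z}:\z\in R_I\}$. Near the unit circle each of these meets a bounded number of the usual dyadic polar rectangles, and conversely, so the choice makes no difference.

\begin{lettertheorem}\label{th:luecking}
Let $0<p<\infty$, and let $\nu$ be a finite positive Borel measure on $\D$. The form $\int_\D f\overline g\,d\nu$ defines an operator in $\SSS_p(A^2(m))$ if and only if
$$
\sum_{I\in\J}\Big(\frac{\nu(\widetilde R_I)}{|I|^{\g+2}}\Big)^p<\infty.
$$
\end{lettertheorem}

\medskip
\noindent\emph{Proof of} Theorem~\ref{th:main}. Write $s=p\g/2$ and $q_I=u^\sharp(I)v^\sharp(I)$. By \eqref{eq:dictionary}, condition (c) says that $\sum_{I\in\J}q_I^s<\infty$. By Lemma~\ref{le:counting}, Theorem~\ref{th:pairs} applies to each of the finitely many intervals $I_0\in\J$ of length $h_0$. If $|I|\le h_1$, we denote by $\widehat I$ the dyadic interval of length $8|I|$ that contains $I$.

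\smallskip
\emph{Conditions {\rm(b)} and {\rm(c)} are equivalent.} By \eqref{eq:littlewood}, the integral in (b) converges over every compact subset of $\D$. Hence (b) is equivalent to
$$
\sum_{I\in\J}\frac1{|I|^2}\int_{R_I}\Big(\frac{uv}{y^2}\Big)^s\,dx\,dy<\infty.
$$
This follows from (c), since $R_I\subset B_{\widehat I}$ when $|I|\le h_1$. Conversely, it implies (c) by Theorem~\ref{th:pairs} with $t=s$.

\smallskip
\emph{Condition {\rm(a)} implies {\rm(c)}.} Let $X=M_aD$ and $Y=D^*M_b$. By Lemma~\ref{le:reduction}, $XY=M_aQM_b\in\SSS_p$. The operator $YX=D^*M_{ab}D$ is positive and has the compact square $Y(XY)X$, so it is compact. Its nonzero eigenvalues coincide with those of $XY$, with the same algebraic multiplicities. Weyl's inequality therefore gives $D^*M_{ab}D\in\SSS_p$.

Since $D:A^2_\alpha\to A^2(m)$ has a bounded right inverse, the form $\int_\D f\overline g\,ab\,dm$ defines an operator in $\SSS_p(A^2(m))$. For $0<y<h_1$ we have $ab=(uv/y^2)^{\g/2}$. Hence Theorem~\ref{th:luecking} yields
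$$
\sum_{I\in\J,\ |I|\le h_1}\bigg(\frac1{|I|^2}\int_{R_I}\Big(\frac{uv}{y^2}\Big)^{\frac\g2}dx\,dy\bigg)^p<\infty.
$$
The finitely many terms with $h_1<|I|\le h_0$ are finite by Lemma~\ref{le:counting}. Now (c) follows from Theorem~\ref{th:pairs} with $t=\g/2$.

\smallskip
\emph{Condition {\rm(c)} implies {\rm(a)}.} We use a Whitney decomposition of the kernel. For $I\in\J$ with $|I|\le h_1$, let $S_I=\{e^{i\z}:x\in I,\ 0<y<|I|\}$. Let $S_I'$ be the union of $S_I$ and the two adjacent boxes of the same size. Denote the two halves of $I$ by $I_1$ and $I_2$, and set
$$
\Delta_I=(S_I\times S_I')\setminus\big((S_{I_1}\times S_{I_1}')\cup(S_{I_2}\times S_{I_2}')\big).
$$
The sets $\Delta_I$, together with
$$
\Delta_0=(\mathcal A\times\mathcal A)\setminus\bigcup_{|I|=h_1}(S_I\times S_I'),
$$
form a partition of $\mathcal A\times\mathcal A$. Each $\Delta_I$ is a disjoint union of a bounded number of product sets, and $|1-z\overline w|\asymp|I|$ on it. Similarly, $\Delta_0$ is a finite disjoint union of product sets, and $|1-z\overline w|\gtrsim h_1$ on it.

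We claim that the operator $Q_I$ with the kernel $K\chi_{\Delta_I}$ satisfies
\begin{equation}\label{eq:block}
\|Q_I\|_r\le C(r,\g),\qquad0<r\le1.
\end{equation}
Split $\Delta_I$ into a bounded number of nonempty products $E\times F$, where $E$ has diameter at most $\eta|I|$ for a small absolute constant $\eta$. Fix $z_0\in E$. For $w\in F$, the function $K(\cdot,w)$ extends analytically to $B(z_0,2\eta|I|)$ and is bounded there by $C|I|^{-\g-2}$. Its Taylor series at $z_0$ represents the operator with the kernel $K\chi_{E\times F}$ as a sum of operators of rank one. By Cauchy's estimates, the $l$-th of them has norm at most
$$
C2^{-l}|I|^{-\g-2}\big(m(E)m(F)\big)^{1/2}\le C2^{-l}.
$$
This proves \eqref{eq:block}. The same argument shows that the operator $Q_0$ with the kernel $K\chi_{\Delta_0}$ belongs to every Schatten class.

Since $S_I'\subset W_{\widehat I}$, we have $a\le u^\sharp(\widehat I)^{\g/2}$ and $b\le v^\sharp(\widehat I)^{\g/2}$ on $S_I'$. Hence
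$$
M_aQ_IM_b=q_{\widehat I}^{\g/2}L_I,\qquad L_I=M_{a_I}Q_IM_{b_I},
$$
for some functions $a_I$ and $b_I$ with values in $[0,1]$. Given a bounded sequence $c=(c_I)$, let $L(c)$ be the operator whose kernel on $\Delta_I$ is $c_I$ times that of $L_I$, and is zero off the sets $\Delta_I$. This kernel is dominated by $\|c\|_\infty|K|$, so $\|L(c)\|\lesssim\|c\|_\infty$ by \eqref{eq:schur}. By \eqref{eq:block}, $\|L(c)\|_p\lesssim\|c\|_{\ell^p}$ for $p\le1$, and interpolation extends this to all $p$. Therefore (c) implies
$$
M_aQM_b=M_aQ_0M_b+L\big((q_{\widehat I}^{\g/2})_I\big)\in\SSS_p,
$$
and (a) follows by Lemma~\ref{le:reduction}.\hfill$\Box$

\section{Essential norm of the product}\label{sec:ess}

We keep the notation of Section~\ref{sec:reduction} and set
$$
\Lambda=\lim_{h\to0^+}\ \sup_{x\in\R}\ u^\sharp(x,h)\,v^\sharp(x,h).
$$
The limit exists by monotonicity and is finite by Lemma~\ref{le:counting}. The next lemma shows that the two suprema are asymptotically attained together, on most of a large hyperbolic disc. We write $\sigma_w(z)=(w-z)/(1-\overline wz)$.

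\begin{lemma}\label{le:flat}
If $\Lambda>0$, then there are $U,V>0$ with $UV=\Lambda$ and points $z_n\in\D$ with $|z_n|\to1$ such that $a\circ\sigma_{z_n}\to U^{\g/2}$ and $b\circ\sigma_{z_n}\to V^{\g/2}$ in area measure on $\D$.
\end{lemma}

\begin{proof}
Choose $x_n\in\R$ and $h_n\to0^+$ such that $u^\sharp(x_n,h_n)v^\sharp(x_n,h_n)\to\Lambda$, and let $\rho_n=h_n^{1/2}$. After passing to a subsequence, $U_n=u^\sharp(x_n,\rho_n)\to U$ and $v^\sharp(x_n,\rho_n)\to V$. Monotonicity and the definition of $\Lambda$ give $UV=\Lambda$. Since $\Lambda>0$, they also force $u^\sharp(x_n,h_n)\to U$ and $v^\sharp(x_n,h_n)\to V$. By \eqref{eq:P2},
$$
\int_0^\pi\Big(U_n-\frac{u(x_n+re^{i\theta})}{r\sin\theta}\Big)\sin^2\theta\,d\theta\to0
$$
uniformly for $2h_n\le r<\rho_n$, and the integrand is nonnegative. Put $y_n=h_n^{3/4}$. It follows that the functions $u(x_n+y_n\z)/(y_n\im\z)$ tend to $U$ in measure on every compact subset of the upper half-plane. The same holds for $v$ and $V$. In view of \eqref{eq:dictionary}, the points $z_n=e^{i(x_n+iy_n)}$ have the required property.
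\end{proof}

\medskip
\noindent\emph{Proof of} Theorem~\ref{th:ess}. By \eqref{eq:dictionary} we have $\limsup_{|w|\to1^-}\tau_\vp(w)\tau_\psi(w)\le\Lambda^\g$, and Lemma~\ref{le:flat} gives the opposite inequality. By Lemma~\ref{le:reduction}, it remains to prove that $\|M_aQM_b\|_e=\Lambda^{\g/2}$.

For the upper estimate, let $\e>0$ and define
$$
\widetilde a(z)=\sup_{w\in\D}\big(a(w)-\e\beta(z,w)\big).
$$
Then $a\le\widetilde a\le\sup a$ and $|\widetilde a(z)-\widetilde a(w)|\le\e\beta(z,w)$. Hence $\|M_{\widetilde a}Q-QM_{\widetilde a}\|\le C\e$ by \eqref{eq:schur}. Moreover, $\widetilde a(z)$ does not exceed the supremum of $a$ on the hyperbolic disc of center $z$ and radius $\e^{-1}\sup a$. For $z=e^{i\z}$ near the boundary, this disc lies in the image of $B(x,C_\e y)$. Thus $\limsup_{|z|\to1^-}\widetilde a(z)b(z)\le\Lambda^{\g/2}$. Since $\|Q\|_e=1$, and $QM_g$ is compact whenever $g$ is bounded and compactly supported in $\D$, we obtain
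$$
\|M_aQM_b\|_e\le\|M_{\widetilde a}QM_b\|_e\le\|QM_{\widetilde ab}\|_e+C\e\le\Lambda^{\g/2}+C\e .
$$
Now let $\e\to0^+$.

For the lower estimate we may assume that $\Lambda>0$. Let $U$, $V$ and $z_n$ be as in Lemma~\ref{le:flat}, and let $e_n$ be the function $(1-\overline{z_n}z)^{-\g-2}$ normalized in $A^2(m)$. Then $e_n\to0$ weakly, and hence $\|Qe_n-e_n\|\to0$. The change of variable given by $\sigma_{z_n}$ and the bounded convergence theorem show that
$$
\|(a-U^{\g/2})e_n\|^2_{L^2(m)}\lesssim\int_\D|a\circ\sigma_{z_n}-U^{\g/2}|^2(1-|z|^2)^\g\,dA+o(1)\to0.
$$
In the same way $\|(b-V^{\g/2})e_n\|_{L^2(m)}\to0$. Therefore
$$
\|M_aQM_b\|_e\ge\lim_{n\to\infty}\|M_aQM_be_n\|=(UV)^{\g/2}=\Lambda^{\g/2},
$$
and the proof is complete.\hfill$\Box$

\end{document}
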